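\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Auctions with Private Interdependence and $d$-SOS: Tight Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
When values are interdependent and the auctioneer does not know the bidders' valuation functions, good truthful auctions exist if signals are substitutes. We determine the cost of allowing them to be complements. For valuations that are submodular over the signals up to a factor $d$ (a.k.a.\ $d$-SOS), the best truthful approximation to the optimal welfare of a single item was known to lie between $\Omega(\sqrt d)$ and $O(d)$. We improve both bounds and show that it is $\Theta(d^{1/\sqrt3})$. Our mechanism prefers a group of lower bidders to the highest bidder whenever the group certifies enough welfare, and propagates its choices to maintain truthfulness. Our methods also give the tight ratio $\Theta(d^{(\sqrt5-1)/2})$ for vector signals, and rule out a constant ratio for valuations that are subadditive over the signals.
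\end{abstract}

\section{Introduction}

The \emph{interdependent values} model of Wilson~\cite{W77} and of Milgrom and Weber~\cite{MW82} describes auctions in which information about the item is spread among the bidders. A firm bidding for drilling rights has run its own survey, but would revise its value if it saw the surveys of its rivals. Formally, each of $n$ bidders holds a signal $s_i$, and her value is a function $v_i(s_1,\dots,s_n)$. Good news from one bidder may help a rival more than herself. As a result, without further assumptions no truthful auction has a better welfare guarantee than handing the item to a random bidder~\cite{EFFG18}.

Eden et al.~\cite{EFFGK19} showed that a constant approximation is possible if the valuations are \emph{submodular over the signals} (SOS), so that a signal matters less when the other signals are high. This excludes signals that corroborate one another, such as two surveys that are convincing only together. To accommodate these they defined \emph{$d$-SOS} valuations, in which raising the other signals can magnify the effect of a signal by a factor of at most $d$. They gave an $O(d)$-approximation and an $\Omega(\sqrt d)$ lower bound, and left the dependence on $d$ open.

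These results take the functions $v_i$ to be public, although a firm's way of turning surveys into dollars is as confidential as its survey. Eden, Goldner and Zheng~\cite{EGZ22} therefore introduced the model of \emph{private} valuation functions, which is our setting. Here SOS still admits a constant approximation~\cite{EFGMM23}. The same work gives an $O(d)$-approximation for \emph{$d$-self-bounding} valuations, a class that contains $d$-SOS and for which the linear bound is tight. For private $d$-SOS valuations, then, the best ratio was known only to lie between $\Omega(\sqrt d)$ and $O(d)$.

\subsubsection{Our Results and Organization.}

We close this gap, and the answer is neither endpoint: the optimal ratio for a single item with private $d$-SOS valuations is
\[
\Theta\big(d^{1/\sqrt3}\big),\qquad 1/\sqrt3\approx0.577
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). The upper bound holds for any number of bidders and any real-valued signal spaces. The lower bound holds against all randomized truthful mechanisms, regardless of running time. It makes essential use of the functions being private.

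Our starting point is the 2-approximation of Amer and Talgam-Cohen~\cite{AT21} for public SOS valuations over binary signals. Their construction gives first priority to a \emph{pair} of high-signal bidders whose combined value can replace that of the highest bidder. It turns to the highest bidder only when there is no such pair, and it \emph{propagates} each decision along the winner's own signal. Submodularity shows that whenever propagations shut out the highest bidder, a replacement pair exists. We adopt this scheme, with the pair replaced by a large group of bidders whose signals support one another's values. Private valuations force us to propagate to lower signals as well as higher ones, and the main challenge is to bound how many propagations can arrive at one profile. A group may in turn be shut out by a larger group, so we repeat the scheme at $O(\log\log d)$ scales. The exponent comes from balancing these scales.

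{\it Example.}
Take $m\ge2$ bidders with binary signals, let $\nu$ be the number of high signals, and let $f=\nu+(d-1)\ind[\nu=m]$, which is $d$-SOS. Suppose one bidder has a low signal and the constant valuation $d$. The rest have high signals and valuation $f$, and hence value $m-1$. If the first bidder had the same type as the rest, all $m$ would have value $m-1+d>d$, and on average she would win with probability at most $1/m$. By truthfulness she does no better with her actual type. Taking $m\approx\sqrt d$ recovers the bound $\Omega(\sqrt d)$. For larger $m$, a good mechanism has to turn to the other $m-1$ bidders. Our lower bound hides them in a larger crowd of similar value, and then applies the same trick to the crowd. Our upper bound shows that nothing worse can happen.

{\it Extensions.}
Our mechanism exploits the total order on each bidder's signals, and this is unavoidable: with vector signals the optimal ratio rises to $\Theta(d^{(\sqrt5-1)/2})$ (Appendix~\ref{app:vector}). For private valuations that are only \emph{subadditive} over the signals, the optimal ratio is $2^{\sqrt{2\log_2n}}$ up to a factor of $O(\sqrt{\log n})$ (Appendix~\ref{app:subadd}).

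{\it Organization.}
Section~\ref{sec:setting} defines the model. Section~\ref{sec:main} states the results and describes the mechanism. Section~\ref{sec:upper} analyzes it, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:summary} concludes.

\subsubsection{Additional Related Work.}

Efficient auctions under the single-crossing condition are a classic topic in economics (see, e.g.,~\cite{DM00}). Propagation was used under approximate single-crossing in~\cite{EFFG18}, and our lower bound iterates the symmetry argument behind the factor-$n$ example of that paper. For a single item with public SOS valuations, the factor $4$ of~\cite{EFFGK19} was improved to $3.315$ in~\cite{LSZ22}. Recently Feldman~\cite{F26} showed that $3$ is the tight factor for universally truthful mechanisms. Loiseau et al.~\cite{LMX26} study the complexity of computing the best mechanism for given valuations, and Mauras et al.~\cite{MMR24} study online selection, including with subadditivity over signals.

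For private SOS valuations, the $O(\log^2n)$-approximation of~\cite{EGZ22} was improved to $5.55$ in~\cite{EFGMM23} and to $5$ in~\cite{EFMM24}. These mechanisms compare a bidder's value with the values her rivals would have if her signal were zero, an idea from~\cite{EGZ22} that we also use. One component of our mechanism, the closing rule, is a variant of the eating mechanism of~\cite{EFMM24}.

\section{Setting}\label{sec:setting}

{\it Signals and values.}
One item is sold to $n$ bidders. Bidder $i$ has a signal $s_i$ from a set $S_i\subseteq\mathbb R_{\ge0}$ containing $0$. Her valuation $v_i:S_1\times\dots\times S_n\to\mathbb R_{\ge0}$ is weakly increasing in every coordinate. Our lower bounds hold even if $v_i$ must be strictly increasing in $s_i$.

{\it Who knows what.}
The \emph{type} $(s_i,v_i)$ is known only to bidder $i$. The auctioneer knows the signal spaces and the class to which the valuations belong.

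\subsubsection{$d$-SOS Valuations.}

Fix a real number $d\ge1$. Profiles are compared coordinatewise.

\begin{definition}[$d$-SOS~\cite{EFFGK19}]\label{def:dsos}
A valuation $v$ is $d$-SOS if for every bidder $j$, all signals $a\le b$ of $j$, and all profiles $z_{-j}\le z'_{-j}$ of the others,
\[
v(b,z'_{-j})-v(a,z'_{-j})\le d\,\big(v(b,z_{-j})-v(a,z_{-j})\big).
\]
\end{definition}

{\it Notation.}
We write $z\ominus j$ for the profile $z$ with $z_j$ replaced by $0$, and $\Delta_jv(z)=v(z)-v(z\ominus j)$. Let $a_+=\max\{a,0\}$. The total value of the bidders whose value at $z$ is at least $a$ is denoted by
\[
W(z,a)=\sum_{u:\,v_u(z)\ge a}v_u(z),
\]
and $W_{-i}(z,a)$ is the same sum without bidder $i$.

\subsection{Auctions with Private Interdependence}

{\it Randomized mechanisms.}
A mechanism maps the reported types to winning probabilities $x_i\ge0$ and expected payments $p_i$. It is \emph{feasible} if $\sum_ix_i\le1$.

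{\it Truthfulness.}
A mechanism is \emph{ex post IC-IR} if, whenever the others report truthfully, reporting her own type maximizes bidder $i$'s expected utility $x_iv_i(s)-p_i$ and makes it non-negative. Here $s$ is the true signal profile. We use the following sufficient condition.

\begin{proposition}[\cite{EGZ22}]\label{pro:suff}
Suppose each $x_i$ depends only on $s_{-i}$, $v_{-i}$ and the number $v_i(s)$, and is weakly increasing in this number. Then there are payments that make the mechanism ex post IC-IR.
\end{proposition}

We call such an allocation rule \emph{value-monotone}. Mixtures of value-monotone rules are value-monotone. In the other direction, fix the types of the others and consider two types of bidder $i$, with values $w,w'$ and winning probabilities $x_i,x_i'$. Adding the two incentive constraints between these types gives
\begin{equation}\label{eq:wmon}
(w'-w)(x_i'-x_i)\ge0 .
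\end{equation}

{\it Welfare maximization.}
Let $\OPT=\max_iv_i(s)$ and $\ALG=\sum_ix_iv_i(s)$. A mechanism is a $c$-approximation if $\ALG\ge\OPT/c$ at every profile of types.

\section{Main Result and Construction Overview}\label{sec:main}

The following two theorems determine the optimal ratio. We have not tried to optimize the constants.

\begin{theorem}\label{thm:upper}
For every $d\ge1$ and every single-item setting with private $d$-SOS valuations, there is an ex post IC-IR mechanism that is a $1800\,d^{1/\sqrt3}$-approximation.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is a single-item setting with private $d$-SOS valuations and finite signal spaces in which no ex post IC-IR mechanism is better than a $\frac1{17}d^{1/\sqrt3}$-approximation.
\end{theorem}

The mechanism evaluates the valuations only at profiles that differ from the reported one in at most three coordinates. It therefore makes a number of value queries polynomial in $n$ and $\max_i|S_i|$.

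\subsection{Construction Overview}\label{sub:construction}

The mechanism is a mixture of two rules for each of several scales, and one closing rule.

{\it A single scale.}
A scale is given by an integer $M\ge2$ and a real number $N\in[1,d]$ such that
\[
\theta:=\frac{M-1}{2d}\le\frac12 .
\]
At a signal profile $z$ and a \emph{level} $y>0$, we use the following terms.
\begin{itemize}
\item Bidder $j$ \emph{influences} bidder $u\ne j$ if $\Delta_jv_u(c)\ge y/2$ for some profile $c$ obtained from $z$ by raising at most one signal other than $z_j$.
\item Bidder $u$ is \emph{stable} if $v_u(z\ominus\ell)\ge\theta y$ for every bidder $\ell$.
\item A \emph{web} is a set $X$ of stable bidders in which at least $M$ members each influence at least $M$ members of $X$.
\item Bidder $i$ is \emph{uncontested} if $W_{-i}(z,\theta y)<N\theta y$.
\end{itemize}
Webs play the role of the pairs in~\cite{AT21}. An uncontested bidder $i$ is \emph{favored} at $(z,y)$
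\begin{itemize}
\item with \textbf{Priority 1}, if she influences at least $M$ stable bidders;
\item with \textbf{Priority 2}, if no web is contained in $[n]\setminus\{i\}$.
\end{itemize}

{\it Propagation.}
Let $s$ be the reported profile. A priority \emph{marks} bidder $i$ if she is favored with that priority at $((t,s_{-i}),y)$, for some signal $t\in S_i$ and some level $y$ satisfying
\[
v_i(s)\ge\theta y\ \text{ for Priority 1},\qquad v_i(s)\ge y\ \text{ for Priority 2}.
\]
We call $(t,y)$ a \emph{witness} for $i$. The \emph{Priority~1 rule} gives each bidder marked by Priority~1 probability $\frac1{4N}$. The \emph{Priority~2 rule} gives each bidder marked by Priority~2 probability $\frac1{8M}$.

{\it The closing rule.}
Let $h(w,\tau)=(1-\tau/w)_+$ for $w>0$, and $h(0,\tau)=0$. Let $\tau_i$ be the least $\tau\ge0$ with $\sum_{j\ne i}h(v_j(s\ominus i),\tau)\le d$. The \emph{closing rule} gives bidder $i$ probability $h(v_i(s),\tau_i)/(6d)$.

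{\it The scales.}
Let $\gamma=1/\sqrt3$, $\kappa=2-\sqrt3$ and $\rho=d^{-\gamma}$. Define
\[
D_k=d^{\kappa^k},\qquad R_k=D_k^{\gamma},\qquad N_k=d/D_k\qquad(k\ge0),
\]
and $m_k=N_{k-1}R_{k-1}$ for $k\ge1$. Then $N_0=1$ and $\rho R_0=1$. Since $\kappa(1+\gamma)=1-\gamma$ and $\gamma\kappa=2\gamma-1$, we have
\begin{equation}\label{eq:ident}
m_k=N_{k-1}R_{k-1},\qquad N_k=m_kR_k,\qquad R_k=R_{k-1}\,\frac{m_k}{d}.
\end{equation}
Let $L\ge0$ be the least index with $D_L<50$. For $1\le k\le L$ we have $D_{k-1}\ge50$, and so
\begin{equation}\label{eq:range}
R_{k-1}\ge9,\qquad 9\le m_k\le d/5 .
\end{equation}
Scale $k\in\{1,\dots,L\}$ uses $N=N_k$ and $M=M_k:=\lceil4m_k\rceil+1$. By~\eqref{eq:range}, $M_k\le5m_k$, and the corresponding $\theta_k$ satisfies $2m_k/d\le\theta_k\le1/2$, so the scale is valid.

The mechanism runs the closing rule with probability $1/3$, and each of the two rules of scale $k$ with probability $2^{-k}/3$. With the remaining probability it keeps the item.

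\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Truthfulness is built into the construction.

\begin{observation}\label{obs:mono}
All the rules of Section~\ref{sub:construction} are value-monotone.
\end{observation}

\begin{proof}
Whether $i$ is favored at $((t,s_{-i}),y)$ depends on neither $s_i$ nor $v_i$. Her type enters only through a lower bound on $v_i(s)$. Likewise $\tau_i$ does not depend on her type, and $h$ is weakly increasing in its first argument. \qed
\end{proof}

We first derive the theorem from Lemmas~\ref{lem:p1}--\ref{lem:closing}, which are proved in Sections~\ref{sub:count}--\ref{sub:closing}. Section~\ref{sub:prop} supplies the property of $d$-SOS valuations on which they rest.

\begin{proof}[Theorem~\ref{thm:upper}]
Each rule is feasible by Lemmas~\ref{lem:p1}, \ref{lem:p2} and~\ref{lem:closing}, and the mixing probabilities sum to at most $1$. By Observation~\ref{obs:mono} and Proposition~\ref{pro:suff}, suitable payments make the mixture ex post IC-IR.

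For the welfare, fix the types and assume $\OPT>0$. Let $y_0=\OPT$ and $y_k=\theta_ky_{k-1}$. Since $\theta_k\ge2m_k/d$, induction using~\eqref{eq:ident} gives
\begin{equation}\label{eq:levels}
y_k\ge2^k\rho R_k\OPT\qquad(0\le k\le L).
\end{equation}
Call $k$ \emph{crowded} if $W(s,y_k)\ge N_ky_k$. Index $0$ is crowded because $N_0=1$.

Suppose $L$ is crowded. As $N_L>d/50$, Lemma~\ref{lem:closing} shows that the closing rule has welfare at least $y_L/600\ge\rho\OPT/600$. Hence $\ALG\ge\rho\OPT/1800$.

Otherwise, let $k\ge1$ be the first index that is not crowded. Apply Lemma~\ref{lem:progress} at scale $k$ with $y=y_{k-1}$. Its first alternative fails. Under the second, the Priority~1 rule has welfare at least
\[
\frac{M_ky_k}{4N_k}\ge\frac{m_ky_k}{N_k}=\frac{y_k}{R_k}\ge2^k\rho\OPT .
\]
Under the third, since $k-1$ is crowded, the Priority~2 rule has welfare at least
\[
\frac{W(s,y_{k-1})}{8M_k}\ge\frac{N_{k-1}y_{k-1}}{40m_k}=\frac{y_{k-1}}{40R_{k-1}}\ge\frac{2^k\rho\OPT}{80}.
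\]
Each of these rules is run with probability $2^{-k}/3$, so $\ALG\ge\rho\OPT/240$. \qed
\end{proof}

\subsection{A Property of $d$-SOS Valuations}\label{sub:prop}

If many signals have a large effect on a valuation when the other signals are high, then together they hold up its value even when the other signals are low. The effects may be measured at different profiles.

\begin{lemma}\label{lem:acc}
Let $v$ be $d$-SOS, $z$ a profile and $J$ a set of bidders. For each $j\in J$, let $c^j$ be a profile with $c^j_j\le z_j$ and $c^j_{-j}\ge z_{-j}$. Then
\[
v(z)\ge\frac1d\sum_{j\in J}\Delta_jv(c^j).
\]
In particular, $\sum_j\Delta_jv(z)\le d\,v(z)$.
\end{lemma}

\begin{proof}
Start at the all-zero profile, and raise the signals $j\in J$ one at a time from $0$ to $c^j_j$. When $j$ is raised, the other signals are at most $z_{-j}\le c^j_{-j}$. By Definition~\ref{def:dsos}, the value grows by at least $\Delta_jv(c^j)/d$. The initial value is non-negative and the final profile is at most $z$. For the last claim take $J=[n]$ and $c^j=z$. \qed
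\end{proof}

\subsection{Few Bidders Are Marked}\label{sub:count}

Fix a scale, the reported types, and one of the two priorities. For each marked bidder $i$ choose a witness $(t_i,y_i)$ and let $z^i=(t_i,s_{-i})$. We split the marked bidders into the set $B$ of those with $t_i\ge s_i$, whose marks propagated \emph{backward}, and the set $F$ of those with $t_i<s_i$, whose marks propagated \emph{forward}. In both proofs we show that if one of these sets were too large, one of its members would not have been favored at her witness.

\begin{lemma}\label{lem:p1}
Priority~1 marks at most $4N$ bidders.
\end{lemma}

\begin{proof}
We show that $|B|<N+1$ and $|F|<N+1$, which suffices as $N\ge1$. In each case assume the set is nonempty, let $o$ be a member with the smallest level, and put $y=y_o$ and $z=z^o$.

{\it Backward marks.}
Here $z\ge s$, so every $j\in B\setminus\{o\}$ has $v_j(z)\ge v_j(s)\ge\theta y_j\ge\theta y$. Since $o$ is uncontested at $(z,y)$,
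\[
(|B|-1)\,\theta y\le W_{-o}(z,\theta y)<N\theta y .
\]

{\it Forward marks.}
Here $z\le s$. For each $j\in F\setminus\{o\}$, choose a set $U_j$ of $M-1$ bidders other than $o$ who are stable and influenced by $j$ at $(z^j,y_j)$. Let $u\in U_j$. Since $z^j\ominus o\le z$, stability gives
\[
v_u(z)\ge v_u(z^j\ominus o)\ge\theta y_j\ge\theta y .
\]
Thus every bidder in $\bigcup_jU_j$ is counted in $W_{-o}(z,\theta y)$.

Moreover, the influence of $j$ on $u$ is exhibited by a profile $c$ with $c_j=t_j\le z_j$, $c_{-j}\ge s_{-j}\ge z_{-j}$ and $\Delta_jv_u(c)\ge y/2$. Lemma~\ref{lem:acc} therefore gives $v_u(z)\ge|\{j:u\in U_j\}|\cdot y/(2d)$. Summing over $u$,
\[
(|F|-1)\,\theta y=(|F|-1)(M-1)\frac{y}{2d}\le W_{-o}(z,\theta y)<N\theta y .
\]
This completes the proof. \qed
\end{proof}

\begin{lemma}\label{lem:p2}
Priority~2 marks at most $8M$ bidders.
\end{lemma}

\begin{proof}
Every marked bidder $i$ is uncontested at $(z^i,y_i)$. As $\theta\le1/2$ and $N\le d$,
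\[
W_{-i}(z^i,y_i/2)\le W_{-i}(z^i,\theta y_i)<N\theta y_i\le(M-1)\,y_i/2 .
\]
Consequently,
\begin{equation}\label{eq:few}
\text{fewer than $M$ bidders $u\ne i$ have } v_u(z^i)\ge y_i/2 .
\end{equation}

{\it Backward marks.}
If $B$ is nonempty, let $o\in B$ have the smallest level. Every other $j\in B$ has $v_j(z^o)\ge v_j(s)\ge y_j\ge y_o$. By~\eqref{eq:few}, $|B|\le M$.

{\it Forward marks.}
Suppose for contradiction that $|F|>7M$. Order $F$ by weakly decreasing level. Let $U$ be its first $5M$ members, $V$ the next $2M$, and $o$ the one after them. Put $y=y_o$ and $z=z^o\le s$. We construct a web at $(z,y)$ inside $U$.

Say that $i\in U\cup V$ \emph{drops} a predecessor $u$ in this order if $v_u(z^i)<y_i/2$. By~\eqref{eq:few}, $i$ drops all but fewer than $M$ of her predecessors. If $i$ drops $u$, then
\begin{equation}\label{eq:drop}
\Delta_iv_u(s)\ge v_u(s)-v_u(z^i)>y_u-y_i/2\ge y/2 .
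\end{equation}
The profile $s$ is obtained from $z$ by raising the signal of $o$. Hence $i$ influences $u$ at $(z,y)$.

Let $X$ consist of the members of $U$ who are dropped by at least $M$ members of $V$. There are fewer than $2M\cdot M$ pairs $(i,u)\in V\times U$ in which $i$ does not drop $u$, and each $u\in U\setminus X$ lies in more than $M$ of them. So $|U\setminus X|<2M$, and $|X|>3M$.

Every $u\in X$ is stable at $(z,y)$. Indeed, given a bidder $\ell$, let $J\subseteq V\setminus\{\ell\}$ consist of $M-1$ bidders who drop $u$. The profiles $z\ominus\ell\le s$ agree on $J$, so Lemma~\ref{lem:acc} applies at $z\ominus\ell$ with $c^j=s$. Together with~\eqref{eq:drop} it gives $v_u(z\ominus\ell)\ge(M-1)y/(2d)=\theta y$.

Finally, each of the last $M$ members of $X$ has at least $2M$ predecessors in $X$. She drops, and hence influences, at least $M$ of them. So $X$ is a web at $(z,y)$ that does not contain $o$. This contradicts $o$ being favored there with Priority~2. We conclude that $|B|+|F|\le8M$. \qed
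\end{proof}

\subsection{When Does a Priority Apply}\label{sub:progress}

\begin{lemma}\label{lem:progress}
For every scale, profile of types and level $y>0$, at least one of the following holds:
\begin{enumerate}
\item $W(s,\theta y)\ge N\theta y$;
\item Priority~1 marks at least $M$ bidders of value at least $\theta y$;
\item Priority~2 marks every bidder of value at least $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first alternative fails, every bidder is uncontested at $(s,y)$. Suppose there is a web at $(s,y)$. Then $M$ of its members are favored with Priority~1. Being stable, each such member $i$ has value at least $\theta y$, so she is marked with witness $(s_i,y)$. If there is no web, every bidder is favored with Priority~2 at $(s,y)$. Each bidder $i$ of value at least $y$ is then marked with witness $(s_i,y)$. \qed
\end{proof}

\subsection{The Closing Rule}\label{sub:closing}

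Once the value is spread over about $d$ bidders, we lose only a constant factor.

\begin{lemma}\label{lem:closing}
The closing rule is feasible. For every $y>0$, its welfare is at least $\min\{dy,W(s,y)\}/(12d)$.
\end{lemma}

\begin{proof}
Write $w_j=v_j(s)$. The function $h(w,\cdot)$ is continuous and weakly decreasing on $[0,\infty)$ and is eventually zero, so all thresholds below are well defined.

{\it Feasibility.}
Let $\tau\ge0$ be least such that $\sum_jh(w_j,\tau)\le2d+1$. If $\tau=0$, then at most $2d+1\le6d$ bidders have positive value and we are done. Otherwise the numbers $g_j=h(w_j,\tau)$ sum to exactly $2d+1$. Put $\epsilon_i=(1-\tau_i/\tau)_+$. Since $1-ab\le(1-a)_++(1-b)_+$ for $a,b\ge0$,
\begin{equation}\label{eq:split}
h(w_i,\tau_i)\le g_i+\epsilon_i .
\end{equation}
For $j$ with $w_j>0$ let $\delta_{ji}=\Delta_iv_j(s)/w_j$. The sums over $j$ below range over these bidders. By Lemma~\ref{lem:acc}, $\sum_i\delta_{ji}\le d$.

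If $\delta_{ji}<\epsilon_i$, then $v_j(s\ominus i)>w_j\tau_i/\tau$, and so $h(v_j(s\ominus i),\tau_i)\ge g_j$. By the definition of $\tau_i$, the bidders $j\ne i$ with $\delta_{ji}<\epsilon_i$ thus have total weight $\sum g_j\le d$. Since $g_i\le1$, the bidders with $\delta_{ji}\ge\epsilon_i$ have total weight at least $d$. Hence $d\,\epsilon_i\le\sum_jg_j\delta_{ji}$. Summing over $i$ gives $\sum_i\epsilon_i\le\sum_jg_j=2d+1$. By~\eqref{eq:split}, $\sum_ih(w_i,\tau_i)\le4d+2\le6d$.

{\it Welfare.}
Let $\tau^*\ge0$ be least such that $\sum_jh(w_j,\tau^*)\le d$. Then $\tau_i\le\tau^*$ for all $i$, so the welfare is at least $\frac1{6d}\sum_j(w_j-\tau^*)_+$. If $\tau^*<y/2$, the sum is at least $W(s,y)/2$. If $\tau^*\ge y/2$, it is at least $\tau^*\sum_jh(w_j,\tau^*)=\tau^*d\ge dy/2$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We iterate the example from the introduction. Consider groups $0,\dots,K$ with prescribed sizes $n_0,\dots,n_K\ge1$, where each group specifies a type for any bidder placed in it. Every partition of the $n=\sum_gn_g$ bidders into groups of these sizes defines a \emph{base profile} of types.

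\begin{lemma}\label{lem:ladder}
Suppose that in every base profile the members of group $g$ have value at most $a_g$, and that moving any single bidder from a group $g<K$ to group $g+1$ strictly increases her value. Then every ex post IC mechanism has a base profile at which
\[
\ALG\le a_K+\sum_{g<K}\frac{n_g\,a_g}{n_{g+1}+1}.
\]
\end{lemma}

\begin{proof}
Draw a uniformly random partition, and move a uniformly random member of group $g<K$ to group $g+1$. Conditioned on the resulting partition, the moved bidder is uniform among the $n_{g+1}+1$ members of her new group. By feasibility, her expected winning probability after the move is at most $1/(n_{g+1}+1)$. Only her type has changed and her value has increased, so by~\eqref{eq:wmon} the same bound holds before the move. Group $g$ thus contributes at most $n_ga_g/(n_{g+1}+1)$ to the expected welfare of a random base profile. Group $K$ contributes at most $a_K$. \qed
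\end{proof}

\begin{proof}[Theorem~\ref{thm:lower}]
We use the parameters of Section~\ref{sub:construction}. If $L=0$ then $d^\gamma<10$ and the claim is trivial, so assume $L\ge1$. Put
\[
a_k=2^{-k}\rho R_k,\qquad\text{so that}\quad a_0=1\quad\text{and}\quad a_k=a_{k-1}\frac{m_k}{2d}.
\]
Every signal space is $\{0,1,\dots,2L+1\}$. The groups, in order, are
\[
G_0,\ H_1,\ G_1,\ H_2,\ \dots,\ H_L,\ G_L .
\]

{\it The types.}
Group $G_k$ has $\lceil N_k\rceil$ members, with signal $2(L-k)$ and the constant valuation $a_k$. Group $H_k$ has $\lfloor m_k/4\rfloor\ge2$ members, with signal $\sigma_k=2(L-k)+3$. Let $\nu_k(z)$ be the number of signals in $z$ that are at least $\sigma_k$, and let $T_k$ be this number at a base profile. The members of $H_k$ have the valuation
\begin{equation}\label{eq:val}
f_k(z)=\frac{a_{k-1}}{d}\Big(\nu_k(z)+(d-1)\,\ind[\nu_k(z)>T_k]\Big).
\end{equation}
Raising a signal from below $\sigma_k$ to at least $\sigma_k$ increases $f_k$ by either $a_{k-1}/d$ or $a_{k-1}$. Any other raise leaves it unchanged. So $f_k$ is weakly increasing and $d$-SOS.

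{\it The values.}
The groups counted by $T_k$ are $H_1,\dots,H_k$ and $G_0,\dots,G_{k-2}$. By~\eqref{eq:ident} and~\eqref{eq:range}, each term of the sequence $N_0,m_1,N_1,\dots,N_{L-1},m_L$ is at least $9$ times the previous one. Each group has at most twice as many members as its term. Apart from $H_k$, the counted groups correspond to terms at least two places before $m_k$. Therefore
\[
T_k\le\frac{m_k}4+2m_k\big(9^{-2}+9^{-3}+\cdots\big)<\frac{m_k}2 .
\]
At a base profile, the members of $H_k$ thus have value $a_{k-1}T_k/d<a_k$. Moving one of them to $G_k$ strictly increases her value, to $a_k$.

Now move a member of $G_{k-1}$ to $H_k$. Her signal goes from $\sigma_k-1$ to $\sigma_k$, so $\nu_k$ becomes $T_k+1$. Her value goes from $a_{k-1}$ to $a_{k-1}(T_k+d)/d>a_{k-1}$. Hence Lemma~\ref{lem:ladder} applies.

{\it The welfare.}
By~\eqref{eq:ident}, the terms of Lemma~\ref{lem:ladder} for $G_{k-1}$ and for $H_k$ are at most
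\[
\frac{2N_{k-1}\,a_{k-1}}{m_k/4}=\frac{8a_{k-1}}{R_{k-1}}=16\cdot2^{-k}\rho
\qquad\text{and}\qquad
\frac{(m_k/4)\,a_k}{N_k}=\frac{a_k}{4R_k}=\frac{2^{-k}\rho}{4},
\]
respectively. The term for $G_L$ is $a_L\le10\cdot2^{-L}\rho$, as $D_L<50$. So at some base profile
\[
\ALG\le16.25\,(1-2^{-L})\rho+10\cdot2^{-L}\rho\le16.25\,\rho ,
\]
whereas $\OPT\ge a_0=1$.

To make the valuations strictly increasing in their own signals, add $\varepsilon z_i$ to the valuation of each bidder $i$. This preserves $d$-SOS. For small enough $\varepsilon>0$ it also preserves the finitely many strict inequalities above, and the bound on $\ALG$ stays below $17\rho$. \qed
\end{proof}

\section{Summary and Future Directions}\label{sec:summary}

When valuation functions are private, complementarities of strength $d$ among the signals cost a factor of $\Theta(d^{1/\sqrt3})$ in welfare. The upper and lower bounds are governed by the same recurrence~\eqref{eq:ident}. It records the alternation between webs, whose members hold up one another's values, and the crowds that can hide them.

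Two directions seem natural: (i)~extending Theorem~\ref{thm:upper} from a single item to matroid constraints, and (ii)~finding the optimal exponent for a fixed number of signals. Our lower bound uses $\Theta(\log\log d)$ signals per bidder, so the exponent may be smaller for binary signals.

\appendix

\section{Beyond Single-Dimensional Signals}\label{app:vector}

In this appendix each $S_i$ is a set of non-negative vectors containing $0$, and Definition~\ref{def:dsos} is read with the coordinatewise order. Proposition~\ref{pro:suff}, Inequality~\eqref{eq:wmon} and Lemmas~\ref{lem:acc}, \ref{lem:closing} and~\ref{lem:ladder} hold with the same proofs. The argument of Section~\ref{sub:count} does not, because a witness signal may be incomparable to the reported one.

\begin{theorem}\label{thm:vector}
For a single item, private $d$-SOS valuations and vector signals, the optimal ratio of ex post IC-IR mechanisms is $\Theta(d^\beta)$, where $\beta=(\sqrt5-1)/2$.
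\end{theorem}

\begin{proof}
Redefine $\rho=d^{-\beta}$, $D_k=d^{(1-\beta)^k}$, $R_k=D_k^\beta$ and $N_k=d/D_k$. Since $\beta^2+\beta=1$,
\[
N_k=N_{k-1}R_{k-1},\qquad R_k=R_{k-1}N_k/d .
\]
Let $L$ be the least index with $D_L<70$. Then $R_L<14$, and $2\le N_k\le d/5$ for $1\le k\le L$.

{\it Upper bound.}
For $1\le k\le L$ let $M=\lceil4N_k\rceil\le5N_k$ and $\theta_k=M/(2d)\le1/2$. Rule $k$ marks bidder $i$ if
\[
W_{-i}\big(s\ominus i,\ \theta_kv_i(s)\big)<M\theta_kv_i(s),
\]
and gives each marked bidder probability $\frac1{4M}$. This rule is value-monotone.

For feasibility, suppose at least $4M$ bidders are marked. Order them by weakly decreasing value, and let $U$ be the first $2M$ and $V$ the next $2M$. For each $i\in V$, more than $M$ bidders $u\in U$ satisfy
\[
v_u(s\ominus i)<\theta_kv_i(s)\le\theta_kv_u(s).
\]
So some $u\in U$ satisfies this for $M+1$ bidders $i\in V$, each of whom has $\Delta_iv_u(s)>v_u(s)/2$. Fix one such $i$. Apply Lemma~\ref{lem:acc} at $s\ominus i$ to the other $M$, with $c^j=s$. This gives $v_u(s\ominus i)\ge Mv_u(s)/(2d)=\theta_kv_u(s)$, a contradiction.

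Run the closing rule with probability $1/2$ and rule $k$ with probability $2^{-k}/2$. Let $y_0=\OPT>0$ and $y_k=\theta_ky_{k-1}$, so that $y_k\ge2^k\rho R_k\OPT$. As before, call $k$ crowded if $W(s,y_k)\ge N_ky_k$. If $L$ is crowded, the closing rule has welfare at least $\rho\OPT/840$. Otherwise let $k\ge1$ be the first index that is not crowded. Every bidder $i$ of value at least $y_{k-1}$ is marked by rule $k$, because
\[
W_{-i}(s\ominus i,\theta_kv_i(s))\le W(s,y_k)<N_ky_k\le M\theta_kv_i(s).
\]
Rule $k$ therefore has welfare at least $N_{k-1}y_{k-1}/(20N_k)\ge2^k\rho\OPT/40$. In both cases $\ALG\ge\rho\OPT/1680$.

{\it Lower bound.}
We may assume $L\ge1$. Use the signal spaces $\{0,1\}^L$, and let $a_k=2^{-k}\rho R_k$, so that $a_k=a_{k-1}N_k/(2d)$. Group $0$ has one member, with signal $0$ and constant valuation $1$. Group $k\in\{1,\dots,L\}$ has $T_k=\lfloor N_k/2\rfloor$ members. Their signal is the $k$th unit vector, and their valuation is~\eqref{eq:val}, where $\nu_k$ now counts the signals whose $k$th coordinate is $1$. This valuation is $d$-SOS as before.

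At a base profile, group $k\ge1$ has value $a_{k-1}T_k/d\le a_k$. A bidder who moves from group $k-1$ to group $k$ has value above $a_{k-1}$. By Lemma~\ref{lem:ladder}, some base profile has $\OPT\ge1$ and
\[
\ALG\le a_L+\sum_{k=1}^L\frac{2N_{k-1}a_{k-1}}{N_k}\le14\rho+4\rho .
\]
Adding $\varepsilon\|z_i\|_1$ to each bidder's valuation gives strict monotonicity, as in Section~\ref{sec:lower}. \qed
\end{proof}

\section{Subadditivity over Signals}\label{app:subadd}

We return to real-valued signals. A valuation is \emph{subadditive over the signals} if $v(z)\le v(z_A,0_{-A})+v(0_A,z_{-A})$ for all profiles $z$ and all $A\subseteq[n]$. By monotonicity, for $i\ne j$ this implies
\begin{equation}\label{eq:pair}
v(z)\le v(z\ominus i)+v(z\ominus j),
\end{equation}
which is the inequality behind the replacement pairs of~\cite{AT21}. With public valuations, subadditivity suffices for the random sampling argument of~\cite{EFFGK19} to give a $4$-approximation. With private valuations, no constant is possible.

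\begin{theorem}\label{thm:subadd}
For a single item and $n$ bidders with private valuations that are subadditive over the signals, the optimal ratio of ex post IC-IR mechanisms is within a factor of $O(\sqrt{\log n})$ of $2^{\sqrt{2\log_2n}}$.
\end{theorem}

\begin{proof}
Given $L\ge1$, let $n_0=1$ and $n_k=2^{L-k+1}n_{k-1}$ for $1\le k\le L$. Then $n_L=2^{L(L+1)/2}$. Both choices of $L$ below satisfy $L=\sqrt{2\log_2n}\pm O(1)$.

{\it Upper bound.}
Take the least $L$ with $n_L>n$. Rule $k$ marks bidder $i$ if fewer than $n_k$ bidders $u\ne i$ have $v_u(s\ominus i)\ge v_i(s)/2$, and gives each marked bidder probability $1/(2n_k)$. This rule is value-monotone. Order the marked bidders by weakly decreasing value. Each marked $i$ after the first $n_k$ has $v_u(s\ominus i)<v_u(s)/2$ for some $u$ among the first $n_k$. By~\eqref{eq:pair}, no $u$ arises in this way for two bidders. So at most $2n_k$ bidders are marked, and the rule is feasible.

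Let $k$ be the first index for which fewer than $n_k$ bidders have value at least $2^{-k}\OPT$. Then $1\le k\le L$. At least $n_{k-1}$ bidders have value at least $2^{1-k}\OPT$, and rule $k$ marks all of them. Its welfare is therefore at least $n_{k-1}2^{1-k}\OPT/(2n_k)=2^{-L-1}\OPT$. Running a uniformly random rule gives an $L2^{L+1}$-approximation.

{\it Lower bound.}
Assume $n\ge4$, and take the largest $L$ with $2n_L\le n$. Form groups $0,\dots,L$ of sizes $n_0,\dots,n_L$, and add all remaining bidders to the last group. A member $i$ of group $k$ has signal $k$ and valuation
\[
2^{-k}\big(1+\ind[\nu_k(z)>T_k]\big)+\varepsilon z_i ,
\]
where $\nu_k(z)$ counts the signals that are at least $k$, and $T_k$ is this count at a base profile. The first term takes values in $[2^{-k},2^{1-k}]$ and the second is additive, so the valuation is subadditive. Moving from group $k-1$ to group $k$ raises a bidder's value from $2^{1-k}+\varepsilon(k-1)$ to $2^{1-k}+\varepsilon k$. For small enough $\varepsilon>0$, Lemma~\ref{lem:ladder} gives a base profile with $\OPT\ge1$ and $\ALG\le(L+2)2^{-L}$. \qed
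\end{proof}

\end{document}
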